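\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\LL}{{\mathfrak L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Pairs of prime numbers and tame $p$-extensions
of cohomological dimension two}
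\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{minipage}{11cm}
\footnotesize {\it Abstract:} Let $p$ be an odd prime number and let $q$ be a
prime number congruent to $1$ modulo $p^4$. We construct an irreducible
polynomial without fixed prime divisor such that $G_{\{q,\ell\}}(\Q)(p)$ has
cohomological dimension~$2$ for each of its prime values~$\ell$. Under
Bunyakovsky's conjecture, this gives the examples of cardinality $2$ and $3$
which were left open by A.~Schmidt. Under the same conjecture, we show that over
any number field without a primitive $p$-th root of unity, every finite set of
tame primes acquires the $K(\pi,1)$-property after two primes are added. The
number two is optimal.
\end{minipage}

\section{Introduction}

Let $k$ be a number field and let $p$ be an odd prime number. A finite prime of
$k$ is called {\em tame} if its norm is congruent to $1$ modulo $p$. For a finite
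set $S$ of tame primes, let $G_S(k)(p)$ be the Galois group of the maximal
$p$-extension $k_S(p)$ of $k$ unramified outside $S$. The basic question about the
cohomology of this group is whether it agrees with the \'etale cohomology of
$\Spec(\OO_k)-S$. If it does, one says that this scheme is a $K(\pi,1)$ for $p$.

\medskip
J.~Labute \cite{La} found the first tame sets $S$ with $\cd G_S(\Q)(p)=2$.
A.~Schmidt \cite{Sc1} proved the $K(\pi,1)$-property for them and obtained
examples of every cardinality $\geq 4$. A single prime number gives a finite
group, and the cardinalities $2$ and $3$ were left open (\cite{Sc1}, Remark~1
after Theorem~2.2). Schmidt later showed that the $K(\pi,1)$-property can be
achieved over every number field by enlarging $S$ \cite{Sc2,Sc3}. Recently,
J.~Feuerpfeil, O.~Hamza and D.~Lim \cite{FHL} bounded the number of primes which
have to be added. If $\mu_p\not\subset k$ and $\#S\geq 2$, they reach
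cohomological dimension $2$ with $2+2d'$ further primes, where $d'$ is the unit
rank plus the $p$-class rank of $k$, and where a set of primes generating the
$p$-class group is required to split. Over $\Q$ their sets again have at least
four elements.

\medskip
These results rest on the quadratic terms of the relations. Over $\Q$ one has as
many relations as generators, and this method cannot go below four primes. One
can pass to an extension $K$ in which a prime $\ell$ splits into many primes, as
in classical constructions of infinite class field towers (cf.\ \cite{Scho}).
But conjugate primes cannot be chosen independently, so \v{C}ebotarev's theorem
does not control how they are linked with each other.

\medskip
In this paper we calculate the cup products between the characters attached to
conjugate primes, including their components in the \v{S}afarevi\v{c}-Tate group.
They turn out to be linear forms in the {\em spins}, in the sense of \cite{FIMR},
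of a single prime of a larger field. We then show that these spins can be
prescribed along the prime values of one polynomial. In this way we reach two
primes, independently of $k$ and $S$.

\medskip
The theorems below are unconditional statements about the prime values of certain
polynomials. The existence of such prime values is a case of Bunyakovsky's
conjecture, which we have not been able to avoid. The existence statements of
Corollaries~\ref{corQ} and~\ref{cork} are therefore conditional.

\section{Statement of results}

Throughout, $p$ is an odd prime number. We call a non-constant polynomial
$f\in\Z[t]$ {\em admissible} if it is irreducible over $\Q$, has positive leading
coefficient, and no prime number divides all its values on $\Z$. A {\em prime
value} of $f$ is a prime number of the form $f(t)$ with $t\in\Z$. Bunyakovsky's
conjecture asserts that every admissible polynomial has infinitely many prime
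values.

\begin{theorem}\label{Q}
Let $q$ be a prime number congruent to $1$ modulo $p^4$. Then there exists an
admissible polynomial such that each of its prime values $\ell$ is congruent to
$1$ modulo $p$, is different from $q$, and satisfies
\[
\cd G_{\{q,\ell\}}(\Q)(p)=2 .
\]
\end{theorem}

By \cite{Sc1}, Lemma~3.1 and Theorem~2.2, such a group has two generators and two
relations, is a duality group, and has strict cohomological dimension~$3$.

\begin{corollary}\label{corQ}
Assume Bunyakovsky's conjecture. Then a set $S$ of $n$ prime numbers congruent to
$1$ modulo $p$ with $\cd G_S(\Q)(p)=2$ exists if and only if $n\geq 2$.
\end{corollary}

Let us call a finite set $S$ of tame primes of $k$ {\em good} if
$\cd G_S(k)(p)=2$ and $X=\Spec(\OO_k)-S$ is a $K(\pi,1)$ for $p$. The latter means
that
\[
H^i(G_S(k)(p),M)\longrightarrow H^i_{et}(X,M)
\]
is bijective for all $i$ and all discrete $p$-primary modules $M$.

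\begin{theorem}\label{two}
Let $k$ be a number field with $\mu_p\not\subset k$ and let $S$ be a finite,
possibly empty, set of tame primes of $k$. Then there are infinitely many tame
primes $\q$ with the following property. There exists an admissible polynomial
such that each of its prime values is divisible by a tame prime $\el$ of $k$ for
which $S\cup\{\q,\el\}$ is good.
\end{theorem}

If the $p$-class field tower of $k$ is not too small, it can take over the role of
the prime $\q$.

\begin{theorem}\label{one}
Let $k$ be a number field with $\mu_p\not\subset k$ and let $d'$ be the sum of its
unit rank and its $p$-class rank. Assume that $G_\varnothing(k)(p)$ is infinite or
has order at least $p^2(d'+1)$. Then there exists an admissible polynomial such
that each of its prime values is divisible by a tame prime $\el$ of $k$ for which
$\{\el\}$ is good.
\end{theorem}

\begin{corollary}\label{cork}
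Assume Bunyakovsky's conjecture and let $\mu_p\not\subset k$. Then every finite
set of tame primes of $k$ becomes good after two suitable primes are added. If $k$
has an infinite $p$-class field tower, there are infinitely many good sets which
consist of one prime.
\end{corollary}

\noindent
{\it Remarks.} 1. The number two cannot be lowered. If the class number of $k$ is
prime to $p$, then $G_{\{\q\}}(k)(p)$ is finite cyclic for every tame prime $\q$.

\smallskip\noindent
2. The polynomials have very large degree, and we do not give a numerical example.

\section{A criterion for the $K(\pi,1)$-property}

Cohomology without specified coefficients has coefficients in $\F_p$, which we
identify with $\frac1p\Z/\Z\subset\Q_p/\Z_p$. Since $p$ is odd, archimedean places
play no role, and `prime' means finite prime. If $v$ is a tame prime of a number
field $K$, then $H^2(K_v)$ is one-dimensional. The cup product of two unramified
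classes in $H^1(K_v)$ is zero, and that of a ramified class and a non-zero
unramified class is non-zero.

For a finite set $S$ of tame primes of $K$ we put
\[
W_S(K)=\{u\in K^\times \mid u\in K_v^{\times p}\text{ for }v\in S,\ \
p\mid v(u)\text{ for all }v\}/K^{\times p}.
\]
If $S$ is a set of primes of a subfield, we write $S(K)$ for the set of its
prolongations to $K$, and simply $S$ in subscripts. We use the following two known
results.

\begin{proposition}[\cite{Sc2}, \S3]\label{etale}
Assume $\mu_p\not\subset K$ and put $X_K=\Spec(\OO_K)-S$. Then $H^i_{et}(X_K)=0$
for $i\geq3$, the map $H^2(G_S(K)(p))\to H^2_{et}(X_K)$ is injective, and
\[
\dim H^2_{et}(X_K)=\#S+\dim W_S(K).
\]
\end{proposition}

\begin{theorem}[\cite{La}; \cite{Sc2}, Theorem~5.5]\label{mild}
Let $G$ be a finitely presented pro-$p$-group with $H^2(G)\neq0$. Assume that
$H^1(G)=U\oplus V$, that the cup product vanishes on $V\otimes V$, and that it maps
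$U\otimes V$ onto $H^2(G)$. Then $\cd G=2$.
\end{theorem}

It suffices to verify this criterion for an open subgroup.

\begin{lemma}\label{crit}
Assume $\mu_p\not\subset k$. Let $S\neq\varnothing$ be a finite set of tame primes
of $k$, let $K/k$ be a finite subextension of $k_S(p)$ and put $G=G_S(K)(p)$.
Assume that $V\subset H^1(G)$ is a subspace with $V\cup V=0$ and
\[
\dim\big(H^1(G)\cup V\big)\geq \#S(K)+\dim W_S(K).
\]
Then $S$ is good.
\end{lemma}

\begin{proof}
No $p$-extension of $k$ contains $\mu_p$. By Proposition~\ref{etale} we have
$H^1(G)\cup V=H^2(G)=H^2_{et}(X_K)$, so $\cd G=2$ by Theorem~\ref{mild}. Let
$\tilde X$ be the common universal pro-$p$ covering of $X_K$ and $X_k$. Then
$H^i_{et}(\tilde X)=0$ for $i=1$ and for $i\geq3$. The Hochschild-Serre spectral
sequence gives an exact sequence
\[
H^2(G)\stackrel{\sim}{\longrightarrow} H^2_{et}(X_K)\longrightarrow
H^2_{et}(\tilde X)^G\longrightarrow H^3(G)=0 .
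\]
As $G$ is a pro-$p$-group, we obtain $H^2_{et}(\tilde X)=0$. Hence $X_k$ is a
$K(\pi,1)$ for $p$ (cf.\ the proof of \cite{Sc1}, Proposition~3.2). In particular,
$H^3(G_S(k)(p))=H^3_{et}(X_k)=0$. Since $G_S(k)(p)$ contains $G$, its cohomological
dimension is $2$.
\end{proof}

\section{Locally trivial cup products}

Let $S$ be a finite set of tame primes of a number field $K$ and put $G=G_S(K)(p)$.
Let $\Sh$ be the kernel of
\[
\loc\colon H^2(G)\longrightarrow\bigoplus_{v\in S}H^2(K_v).
\]
We need an explicit form of the classical map $\Phi$ from $\Sh$ to the dual
$W_S(K)^\vee$ (cf.\ \cite{NSW}, X, \S7). Let $G_K$ be the absolute Galois group of
$K$, and let $I_v\subset G_v\subset G_K$ be inertia and decomposition groups. By
local reciprocity, we view characters of $G_v$ as characters of $K_v^\times$.
Corestriction then corresponds to restricting a character to the multiplicative
group of the subfield.

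Let $y$ be a $2$-cocycle of $G$ whose class lies in $\Sh$. By Tate's theorem
$H^2(G_K,\Q_p/\Z_p)=0$ (\cite{Se}, Theorem~4), there is a $1$-cochain
$\varphi\colon G_K\to\Q_p/\Z_p$ with $\partial\varphi=y$. For each $v$ choose a
$1$-cochain $\eta_v\colon G_v\to\F_p$ with $\partial\eta_v=y|_{G_v}$. For
$v\notin S$ we require that $\eta_v$ factors through $G_v/I_v$, which is possible
since $H^2(G_v/I_v)=0$. Then $\varphi_v=\varphi|_{G_v}-\eta_v$ is a character,
unramified for almost all $v$. For $u\in K^\times$ representing an element of
$W_S(K)$ we put
\[
\Phi(y)(u)=\sum_v\varphi_v(u).
\]
Another choice of $\eta_v$ changes $\varphi_v$ by a character which is killed by
$p$, and is unramified if $v\notin S$. Such a character vanishes on $u$. Another
choice of $\varphi$ changes it by a global character, which does not affect the
sum by the reciprocity law. If $y$ is replaced by $y+\partial e$, we can add $e$ to
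$\varphi$ and to all $\eta_v$. Finally, $p\varphi$ is a global character with local
components $p\varphi_v$, so the sum vanishes for $u\in K^{\times p}$. We therefore
have a linear map
\[
\Phi\colon\Sh\longrightarrow W_S(K)^\vee .
\]
Being independent of all choices, it is equivariant for the automorphisms of $K$
which preserve $S$.

\medskip
Let $L$ be a number field containing $\mu_p$. We fix a generator $\zeta$ of $\mu_p$
and let $\log\colon\mu_p\to\F_p$ be the logarithm to the base $\zeta$. For
$x\in H^2(L)$ and a prime $w$ of $L$ we put
\[
[x]_w=\inv_w(x\cup\zeta)\in\F_p .
\]
This is zero if and only if $x$ is locally trivial at $w$, and $\sum_w[x]_w=0$. The
next proposition expresses the global invariant $\Phi$ of a cup product by local
invariants over a larger field.

\begin{proposition}\label{formula}
Let $L/K$ be a finite Galois extension, unramified outside $p$, with
$\mu_p\subset L$. Let $\kappa\in H^1(L)$ be unramified outside $S$ and put
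$\chi=\cor\kappa\in H^1(G)$. Let $\chi'\in H^1(G)$ be locally trivial at all primes
dividing $p$, and assume that $\chi\cup\chi'\in\Sh$. Let $u\in K^\times$ represent
an element of $W_S(K)$ and assume that $u=z^p$ with $z\in L$. For $v\in S$ choose
$z_v\in K_v$ with $z_v^p=u$. Then
\[
\Phi(\chi\cup\chi')(u)=\pm\sum_{v\in S}\sum_{w\mid v}\,
[\kappa\cup\res\chi']_w\cdot\log(z_v/z).
\]
Here $z_v/z$ is formed in $L_w$, and the sign depends only on conventions.
\end{proposition}

\begin{proof}
Let $A$ be the $G_K$-module induced from the trivial $G_L$-module $\Q_p/\Z_p$, and
let $\tr\colon A\to\Q_p/\Z_p$ be the sum of the coordinates. Under Shapiro's
isomorphism, $\tr$ induces the corestriction. Let $c$ be a $1$-cocycle of $G_K$ with
values in $A[p]$ which corresponds to $\kappa$. Then $\tr c=\chi$. Since
$H^2(G_K,A)=H^2(G_L,\Q_p/\Z_p)=0$, there is a $1$-cochain $F$ with values in $A$
such that $\partial F=c\cup\chi'$. We calculate $\Phi$ using $\varphi=\tr F$.

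The cochain $pF$ is a cocycle and corresponds to a character
$\Psi\in H^1(L,\Q_p/\Z_p)$. We have
\[
p\varphi=\cor\Psi\qquad\text{and}\qquad\delta\Psi=\kappa\cup\res\chi',
\]
where $\delta$ is the connecting homomorphism for multiplication by $p$ on
$\Q_p/\Z_p$.

Let $v\notin S$. We choose a $1$-cochain $E_v\colon G_v\to A[p]$ with
$\partial E_v=(c\cup\chi')|_{G_v}$ as follows. If $v\mid p$, the homomorphism
$\chi'$ vanishes on $G_v$ and we take $E_v=0$. If $v\nmid p$, then $I_v$ acts
trivially on $A$, and $c$ and $\chi'$ vanish on $I_v$. As $H^2(G_v/I_v,A[p])=0$, we
can take $E_v$ to factor through $G_v/I_v$. In both cases $\eta_v=\tr E_v$ is a
permitted choice. The cocycle $F|_{G_v}-E_v$ corresponds to a family of characters
$F_w$ of $L_w^\times$, $w\mid v$, with $pF_w=\Psi_w$ and
$\varphi_v=\sum_{w\mid v}\cor F_w$. Hence
\[
\varphi_v(u)=\sum_{w\mid v}F_w(z^p)=\sum_{w\mid v}\Psi_w(z).
\]
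For $v\in S$ we have
\[
\varphi_v(u)=(p\varphi_v)(z_v)=\sum_{w\mid v}\Psi_w(z_v).
\]
Summing over all $v$ and subtracting $\sum_w\Psi_w(z)=0$, we obtain
\[
\Phi(\chi\cup\chi')(u)=\sum_{v\in S}\sum_{w\mid v}\Psi_w(z_v/z).
\]
The description of the local reciprocity map by the cup product gives
$\Psi_w(\zeta)=\pm\inv_w(\delta\Psi\cup\zeta)$. Since $z_v/z\in\mu_p$, the
proposition follows.
\end{proof}

\section{Cup products of conjugate characters}\label{conj}

Assume $\mu_p\not\subset k$. Let $K/k$ be a finite Galois $p$-extension with group
$\Gamma$, and let $S_1$ be a finite set of tame primes of $k$. We put
\[
W=W_{S_1}(K),\qquad L=K\big(\mu_p,\sqrt[p]{W}\big),\qquad H=G(L/K).
\]
The field $L$ is Galois over $k$. The extension $L/K$ is unramified outside $p$, and
all primes of $S_1(K)$ split completely in it. Let $\omega\colon G(L/k)\to\F_p^\times$
be the cyclotomic character. It is non-trivial on $H$. For $s\in G(L/k)$ and
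$x\in H^2(L)$ we have
\begin{equation}\label{twist}
[sx]_{sw}=\omega(s)^{-1}[x]_w .
\end{equation}

Let $\el\notin S_1$, $\el\nmid p$, be a prime of $k$ which splits completely in $L$.
Let $\LL$ be a prime of $L$ above $\el$ and let $\PP_\el$ be the prime of $K$ below
$\LL$. We put
\[
S_2=S_1\cup\{\el\},\qquad G=G_{S_2}(K)(p).
\]
Note that $\el$ is tame and that $W_{S_2}(K)=W$. Assume that we are given an element
$\Pi\in L^\times$ such that
\begin{enumerate}
\item[(a)] $v_\LL(\Pi)=1$, and $\Pi$ is a unit at all other primes outside $S_1(L)$,
\item[(b)] $\Pi$ is a local $p$-th power at all primes dividing $p$.
\end{enumerate}
Let $\kappa\in H^1(L)$ be the Kummer character of $\Pi$ with respect to $\zeta$. We
put $\chi=\cor_{L/K}\kappa$ and $\chi_g=g\chi$ for $g\in\Gamma$. The characters
$\chi_g$ lie in $H^1(G)$ and are locally trivial above $p$. The restriction of
$\chi_g$ to $L$ is the sum of the $s\kappa$ over all lifts $s\in G(L/k)$ of $g$. For
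$s\neq1$ we put
\[
a_s=[\kappa\cup s\kappa]_\LL .
\]
The Kummer character of $s\Pi$ is $\omega(s)\,s\kappa$. In terms of the Hilbert
symbol of exponent $p$ we therefore have
\begin{equation}\label{spin}
a_s=\pm\,\omega(s)^{-1}\log\,(s\Pi,\Pi)_\LL .
\end{equation}
Up to normalization, this is the $p$-th power residue symbol of $s\Pi$ modulo $\LL$,
i.e.\ a spin of $\LL$.

\begin{proposition}\label{cup}
Let $d\in\Gamma$, $d\neq1$. Assume that $\kappa\cup s\kappa$ is locally trivial at
$S_1(L)$ for all lifts $s$ of $d$, and fix one lift $s_0$. Then the following holds
for $y_d=\chi\cup\chi_d\in H^2(G)$.
\begin{enumerate}
\item[\rm(i)] It is locally trivial at all primes of $S_2(K)$ other than $\PP_\el$
and $d\PP_\el$.
\item[\rm(ii)] It is locally trivial at $\PP_\el$ if and only if\/
$\sum_{h\in H}a_{hs_0}=0$.
\item[\rm(iii)] It is locally trivial at $d\PP_\el$ if and only if\/
$\sum_{h\in H}\omega(h)a_{hs_0}=0$.
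\item[\rm(iv)] If both sums vanish, then for $u\in K^\times$ representing an element
of $W$ and $z\in L$ with $z^p=u$,
\[
\Phi(y_d)(u)=\pm\sum_{h\in H}a_{hs_0}\log(hz/z),
\]
with a sign which depends only on conventions.
\end{enumerate}
\end{proposition}

\begin{proof}
For a lift $s$ of $d$, the class $\kappa\cup s\kappa$ is locally trivial outside
$\LL$ and $s\LL$. Hence
\begin{equation}\label{rec}
[\kappa\cup s\kappa]_{s\LL}=-a_s .
\end{equation}
The primes of $S_2(K)$ split completely in $L$, so local triviality of $y_d$ can be
tested on
\[
\res y_d=\sum_{h,h'\in H}h\kappa\cup h's_0\kappa .
\]
Each summand is $H$-conjugate to some $\kappa\cup s\kappa$, which shows (i). Among
the characters occurring here, only $\kappa$ is ramified at $\LL$. This gives
$[\res y_d]_\LL=\sum_h a_{hs_0}$ and shows (ii). At $s_0\LL$ only $s_0\kappa$ is
ramified. By (\ref{twist}) and (\ref{rec}),
\[
[\res y_d]_{s_0\LL}=\sum_{h}[h^{-1}\kappa\cup s_0\kappa]_{s_0\LL}
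=\sum_h\omega(h)[\kappa\cup hs_0\kappa]_{hs_0\LL}=-\sum_h\omega(h)a_{hs_0},
\]
which shows (iii).

For (iv) we apply Proposition~\ref{formula} with $S=S_2(K)$ and $\chi'=\chi_d$. The
invariant $[\kappa\cup\res\chi_d]_w$ equals $-a_{hs_0}$ for $w=hs_0\LL$. It equals
$\sum_ha_{hs_0}=0$ for $w=\LL$, and it vanishes at all other primes. So only
$v=d\PP_\el$ contributes. For $w\mid v$ let $\iota_w\colon L\to K_v$ be the
corresponding $K$-embedding, so that $\iota_{hw}\circ h=\iota_w$. We choose
$z_v=\iota_{s_0\LL}(z)$. For $w=hs_0\LL$ we then have $z_v=\iota_w(hz)$, i.e.\
$z_v/z=hz/z$ in $L_w$. This gives the stated formula.
\end{proof}

The linear forms which occur in Proposition~\ref{cup} are independent.

\begin{lemma}\label{indep}
Let $u_1,\ldots,u_e$ represent a basis of $W$ and let $z_i\in L$ satisfy
$z_i^p=u_i$. Then the functions
\[
1,\quad\omega(h),\quad\log(hz_1/z_1),\ \ldots,\ \log(hz_e/z_e)
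\]
of $h\in H$ are linearly independent over $\F_p$.
\end{lemma}

\begin{proof}
The degree of $K(\mu_p)/K$ is prime to $p$, so $W$ injects into
$K(\mu_p)^\times/K(\mu_p)^{\times p}$. By Kummer theory, the last $e$ functions
define an isomorphism $G(L/K(\mu_p))\to\F_p^e$. The first two functions are constant
on this subgroup. A linear relation can therefore involve only $1$ and $\omega$, and
$\omega$ is not constant on $H$.
\end{proof}

\section{Primes with prescribed spins}

We combine two known devices. The difference $s\Pi-\Pi$ does not change when a
rational integer is added to $\Pi$; this is used in \cite{FIMR} and \cite{KM} to
estimate sums of quadratic spins. At a prime value of a polynomial, the reciprocity
law determines the one local symbol which is not fixed by congruences; this is the
use of Schinzel's hypothesis introduced in \cite{CS}.

\begin{proposition}\label{poly}
Let $L/k$ be a Galois extension of number fields with $\mu_p\subset L$ and put
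$N=[L:\Q]$. Let $R$ be a finite set of prime numbers which contains $p$, all prime
numbers ramified in $L$ and all prime numbers $\leq N$. Assume that we are given
\begin{itemize}
\item a non-zero element $b_w\in\OO_w$ for each prime $w$ of $L$ above $R$,
\item a subset $\Sigma\subset G(L/k)$ with $\Sigma\cap\Sigma^{-1}=\varnothing$, and
$\xi_s\in\mu_p$ for each $s\in\Sigma$.
\end{itemize}
Then there exists an admissible polynomial $f$ with the following property. If
$\ell$ is a prime value of $f$, then $\ell\notin R$, and there are $\Pi\in\OO_L$ and
a prime $\LL$ of $L$ of norm $\ell$ such that
\begin{enumerate}
\item[\rm(i)] $\Pi\in b_w\OO_w^{\times p}$ for all $w$ above $R$,
\item[\rm(ii)] $v_\LL(\Pi)=1$, and $\Pi$ is a unit at all other primes not above $R$,
\item[\rm(iii)] $(s\Pi,\Pi)_\LL=\xi_s$ for all $s\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be a power of $\prod_{r\in R}r$ such that
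$b_w+M\OO_w\subset b_w\OO_w^{\times p}$ for all $w$ above $R$. The ideal
$\mathfrak a=\prod_w w^{v_w(b_w)}$ divides $M$. Choose distinct prime numbers $r_0$
and $r_s$, $s\in\Sigma$, outside $R$, which are larger than $pN+1$ and split
completely in $L$. The primes $w$ above such a prime number $r$ correspond to the $N$
embeddings $\iota_w\colon L\to\Q_r$. They are permuted freely by $G(L/k)$, and
$\iota_w\circ s=\iota_{s^{-1}w}$. Fix a prime $w_s$ above each $r_s$.

By the Chinese remainder theorem, there is $\beta\in\OO_L$ with the following
properties.
\begin{enumerate}
\item[(1)] $\beta\equiv b_w \bmod M\OO_w$ for all $w$ above $R$.
\item[(2)] The elements $\iota_w(\beta)$, $w\mid r_0$, are pairwise distinct modulo
$r_0$.
\item[(3)] For $s\in\Sigma$, the elements $\iota_w(\beta)$, $w\mid r_s$, are pairwise
distinct modulo $r_s$, with the single exception that
\[
\iota_{s^{-1}w_s}(\beta)-\iota_{w_s}(\beta)\equiv r_s\bmod r_s^2 .
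\]
\end{enumerate}
By (2) we have $L=\Q(\beta)$. In particular, $c_s=s\beta-\beta$ is non-zero for
$s\in\Sigma$.

Let $s,s'\in\Sigma$ and $w\mid r_s$. By (3), $w$ divides $c_{s'}$ if and only if
$\{w,s'^{-1}w\}=\{w_s,s^{-1}w_s\}$. This means either $w=w_s$ and $s'=s$, or
$w=s^{-1}w_s$ and $s'=s^{-1}$. The second case is excluded by the assumption on
$\Sigma$. Thus
\begin{equation}\label{private}
v_{w_s}(c_s)=1,\qquad v_w(c_{s'})=0\quad\text{for }w\mid r_s,\ (w,s')\neq(w_s,s).
\end{equation}

Let $D$ be the product of the prime numbers outside $R$ which divide the norm of some
$c_s$. We put $\Pi_t=\beta+Mt$ for $t\in\Z$. Let $r\notin R$ be a prime number. The
polynomial $N_{L/\Q}(\Pi_t)$ has degree $N<r$ and leading coefficient prime to $r$.
So $\Pi_t$ is prime to $r$ unless $t$ lies in one of at most $N$ residue classes
modulo $r$.

We claim that there is $t_0\in\Z$ such that, for all $t\equiv t_0\bmod D$, the element
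$\Pi_t$ is prime to $D$ and
\begin{equation}\label{prod}
\prod_{w\mid MD}(c_s,\Pi_t)_w=\xi_s^{-1}\qquad\text{for all }s\in\Sigma .
\end{equation}
By (1), the factors with $w\mid M$ do not depend on $t$. If $w\mid r\mid D$ and
$\Pi_t$ is prime to $r$, the factor at $w$ is the $p$-th power residue symbol of
$\Pi_t$ modulo $w$, raised to the power $\pm v_w(c_s)$. It depends only on $t$ modulo
$r$. For each $r\mid D$ which is not one of the $r_s$, we fix any class of $t$ modulo
$r$ for which $\Pi_t$ is prime to $r$. By (\ref{private}), the class of $t$ modulo
$r_s$ affects only the equation for $s$, and it does so through the residue symbol of
$\Pi_t$ modulo $w_s$. This symbol takes each value on $(r_s-1)/p>N$ classes. We can
therefore solve the equation for $s$ with $\Pi_t$ prime to $r_s$. This proves the
claim.

Now we put
\[
f(t)=N_{L/\Q}(\Pi_{t_0+Dt})/N(\mathfrak a).
\]
Since $\beta$ and $M$ lie in $\mathfrak a$, Gauss's lemma shows that $f\in\Z[t]$. Its
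leading coefficient is positive, and it is irreducible because $L=\Q(\beta)$. All
values of $f$ are prime to $MD$. Modulo any other prime number, $f$ has at most $N$
roots, and that prime number is larger than $N$. Hence $f$ is admissible.

Let $\ell=f(t)$ be a prime value and put $\Pi=\Pi_{t_0+Dt}$. Then $\ell\nmid MD$ and
$(\Pi)=\mathfrak a\LL$ with a prime $\LL$ of norm $\ell$. This gives (ii), and (i)
follows from (1). We have $s\Pi=\Pi+c_s$, and $c_s$ is a unit at all primes not
dividing $MD$. The product formula for the Hilbert symbol and (\ref{prod}) yield
\[
(s\Pi,\Pi)_\LL=(c_s,\Pi)_\LL=\prod_{w\mid MD}(c_s,\Pi)_w^{-1}=\xi_s .\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

All three theorems follow from the next proposition.

\begin{proposition}\label{main}
Assume $\mu_p\not\subset k$. Let $K/k$ be a finite Galois $p$-extension with group
$\Gamma$, and let $S$ be a finite set of tame primes of $k$ which split completely in
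$K$. Assume that one of the following holds.
\begin{enumerate}
\item[\rm(A)] $K/k$ is unramified. In this case put $S_1=S$.
\item[\rm(B)] $K/k$ is totally ramified at a tame prime $\q$ and unramified elsewhere,
and there is a character $\psi\in H^1(K)$ which is ramified exactly at the prime
$\mathfrak Q$ above $\q$. In this case put $S_1=S\cup\{\q\}$.
\end{enumerate}
Put $m=\dim W_{S_1}(K)^\Gamma$ and assume that
\[
\#\Gamma\geq p^2(\#S+1+m).
\]
Then there exists an admissible polynomial such that each of its prime values is
divisible by a tame prime $\el\notin S_1$ of $k$ for which $S_1\cup\{\el\}$ is good.
\end{proposition}

\begin{proof}
We use the notation $W$, $L$, $H$ of section~\ref{conj}.

\medskip\noindent
{\it Step 1: Choices in $\Gamma$.} Let $B\subset\Gamma$ be a normal subgroup of index
$p$. By Nakayama's lemma, $W^\vee$ is generated by $m$ elements over $\F_p[\Gamma]$,
hence by $pm$ elements over $\F_p[B]$. We choose pairwise disjoint subsets $J_\p$
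($\p\in S$), $J_0$ and $J_1$ of $\Gamma\smallsetminus B$ such that
\begin{itemize}
\item each $J_\p$, and also $J_0$, is a system of representatives of the $p-1$
non-trivial cosets of $B$,
\item $\#J_1=pm$,
\item the union $J$ of all these sets satisfies $J\cap J^{-1}=\varnothing$.
\end{itemize}
This can be done one element at a time. Indeed, $d$ and $d^{-1}$ lie in different
cosets if $d\notin B$, so each element already chosen excludes at most one element of
a given coset. Moreover, fewer than $p(\#S+1+m)\leq\#B$ elements have to be chosen.

We fix generators $\theta_d$, $d\in J_1$, of the $\F_p[B]$-module $W^\vee$. Let
$\Delta\subset\Gamma\smallsetminus\{1\}$ be a set which contains $J$ and exactly one
element of each pair $\{d,d^{-1}\}$, $d\neq 1$. Let $\Sigma$ be the preimage of
$\Delta$ in $G(L/k)$. Then $\Sigma\cap\Sigma^{-1}=\varnothing$.

\medskip\noindent
{\it Step 2: The polynomial.} We apply Proposition~\ref{poly} with a set $R$ which also
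contains the prime numbers below $S_1$. For each $\p\in S$ we fix a prime $\PP_\p$ of
$K$ above $\p$. We take for $b_w$
\begin{itemize}
\item a uniformizer at one prime $w$ above each $\PP_\p$,
\item a unit which is not a $p$-th power at one prime $w$ above each $j\PP_\p$ with
$j\in J_\p$, and, in case (B), at one prime $w$ above $\mathfrak Q$,
\item the element $1$ at all other primes above $R$.
\end{itemize}
By (\ref{spin}), prescribing the $\xi_s$ is the same as prescribing the $a_s$ for
$s\in\Sigma$. For each $d\in\Delta$ we fix a lift $s_0$ and choose the $a_{hs_0}$,
$h\in H$, as follows. The first two choices are possible by Lemma~\ref{indep}.
\begin{itemize}
\item If $d\in J_0$, we require $\sum_h a_{hs_0}=0$ and $\sum_h\omega(h)a_{hs_0}\neq0$.
\item If $d\in J_1$, we require that both sums vanish and that the right hand side in
Proposition~\ref{cup}\,(iv) equals $\theta_d(u_i)$ for $z=z_i$, $i=1,\ldots,e$.
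\item For all other $d\in\Delta$, we put $a_{hs_0}=0$ for all $h$.
\end{itemize}
Let $f$ be the resulting admissible polynomial and let $\ell$ be a prime value of $f$.
We obtain $\Pi$ and $\LL$. The prime $\LL$ is unramified and of degree one over $\Q$.
Hence the prime $\el$ of $k$ below $\LL$ splits completely in $L$. It is not in $S_1$
and does not divide $p$. We are therefore in the situation of section~\ref{conj}, and
we use the notation $S_2$, $G$, $\kappa$, $\chi_g$ and $y_d=\chi\cup\chi_d$ introduced
there. Let
\[
V=\langle\chi_b\mid b\in B\rangle\subset H^1(G),\qquad Y=H^1(G)\cup V\subset H^2(G).
\]
The subspace $Y$ is stable under $B$ and contains all $y_d$. Note that
\begin{equation}\label{inverse}
y_{d^{-1}}=-d^{-1}y_d .
\end{equation}

\medskip\noindent
{\it Step 3: The local components.} Let $\p\in S$. Its prolongations to $K$ are the
distinct primes $g\PP_\p$, $g\in\Gamma$, and they split completely in $L$. By the choice
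of the $b_w$, the character $\chi$ is ramified at $\PP_\p$, is unramified and non-zero
at $j\PP_\p$ for $j\in J_\p$, and is zero at the other primes above $\p$. For $d\neq1$
it follows that
\begin{quote}
$y_d$ is non-zero at $d\PP_\p$ if and only if $d\in J_\p$, it is non-zero at $\PP_\p$ if
and only if $d^{-1}\in J_\p$, and it is zero at all other primes above $\p$.
\end{quote}
In the same way, if neither $d$ nor $d^{-1}$ lies in $J_\p$, then $\kappa\cup s\kappa$
is locally trivial above $\p$ for all lifts $s$ of $d$. In case (B), all conjugates of
$\kappa$ and of $\chi$ are unramified above $\q$, so their cup products vanish there.
Hence Proposition~\ref{cup} applies to all $d$ in $J_0$, in $J_1$ and in
$B\smallsetminus\{1\}$.

We claim that
\begin{equation}\label{onto}
\loc(Y)=\bigoplus_{v\in S_2(K)}H^2(K_v).
\end{equation}
For $d\in J_0$, the class $y_d$ is non-zero exactly at $d\PP_\el$. By (\ref{inverse}),
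$y_{d^{-1}}$ is non-zero exactly at $\PP_\el$. Since $\Gamma=B\cup BJ_0$, the
$B$-conjugates of these classes give all summands above $\el$. Modulo these summands,
the same argument with $d\in J_\p$ gives all summands above $\p\in S$. In case (B), the
class $\psi\cup\chi\in Y$ is non-zero at the one remaining prime $\mathfrak Q$, since
$\psi$ is ramified there and $\chi$ is unramified and non-zero. This proves
(\ref{onto}).

\medskip\noindent
{\it Step 4: The locally trivial classes.} For $d\in J_1$, Proposition~\ref{cup} shows
that $y_d\in\Sh$ and $\Phi(y_d)=\theta_d$. As $\Phi$ is equivariant, we obtain
$\Phi(Y\cap\Sh)=W^\vee$. Together with (\ref{onto}) and Proposition~\ref{etale}, this
gives
\[
\dim Y\ \geq\ \#S_2(K)+\dim W\ \geq\ \dim H^2(G).
\]
Hence $Y=H^2(G)$ and $\dim\Sh=\dim W$. In particular, $\Phi$ is injective.

\medskip\noindent
{\it Step 5: The cup product on $V$.} For $d\in\Delta\cap B$ all $a_{hs_0}$ vanish. By
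Proposition~\ref{cup}, we have $y_d\in\Sh$ and $\Phi(y_d)=0$, so $y_d=0$. By
(\ref{inverse}), and since $\chi\cup\chi=0$, we obtain $y_d=0$ for all $d\in B$.
Therefore
\[
\chi_b\cup\chi_{b'}=b\,y_{b^{-1}b'}=0\qquad\text{for all }b,b'\in B,
\]
i.e.\ $V\cup V=0$. Since $K\subset k_{S_2}(p)$, Lemma~\ref{crit} shows that $S_2$ is
good.
\end{proof}

To apply the proposition, we need a bound for $m$ which does not depend on $K$. Since
$\mu_p(K)=1$, the inflation-restriction sequence gives
$(K^\times/K^{\times p})^\Gamma=k^\times/k^{\times p}$. An element of $W^\Gamma$ is thus
represented by an element of $k^\times$ whose valuation is divisible by $p$ at every
prime which is unramified in $K$. As $\dim W_\varnothing(k)=d'$, the sum of the unit
rank and the $p$-class rank of $k$, we obtain
\begin{equation}\label{m}
m\leq d'\quad\text{in case (A)},\qquad m\leq d'+1\quad\text{in case (B)}.
\end{equation}

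\begin{proof}[Proof of Theorem~\ref{Q}]
Let $K\subset K'$ be the subfields of $\Q(\mu_q)$ of degree $p^3$ and $p^4$. We are in
case (B) of Proposition~\ref{main}, with $S=\varnothing$ and with $\psi$ a character of
$K'/K$. By (\ref{m}) we have $m\leq1$, and $p^3\geq2p^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $n\geq p^2(\#S+d'+2)$ be a power of $p$. Choose a finite set of primes $S'\supset S$
which generates the class group of $k$, and let $E$ be the group of $S'$-units. Let
$\q\notin S'$, $\q\nmid p$, be one of the infinitely many primes which split completely
in $k(\mu_{pn},\sqrt[pn]{E})$. By class field theory, the maximal abelian extension of
$k$ of conductor dividing $\q$ in which $S'$ splits completely has the Galois group
$(\OO_k/\q)^\times/\operatorname{im}(E)$, and it is totally ramified at $\q$. By the
choice of $\q$, it has a cyclic subextension $K'/k$ of degree $pn$. Let $K$ be the
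subextension of degree $n$ and let $\psi$ be a character of $K'/K$. By (\ref{m}), case
(B) of Proposition~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Let $K/k$ be a finite unramified Galois $p$-extension of degree at least $p^2(d'+1)$. By
(\ref{m}), case (A) of Proposition~\ref{main} applies with $S=\varnothing$.
\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary~\ref{cork} follows at once from Theorems~\ref{two} and~\ref{one}. In
Corollary~\ref{corQ}, the group is finite for $n\leq1$, and Theorem~\ref{Q} gives a set
$\{q,\ell\}$ for $n=2$. By \cite{Sc1}, Theorem~2.3, the equality $\cd G_S(\Q)(p)=2$ is
preserved when we add to $S$ a tame prime which does not split completely in $\Q_S(p)$.
Every prime number congruent to $1$ modulo $p$ which is not a $p$-th power modulo $q$
has this property. This gives all $n>2$.
\end{proof}

\noindent
{\it Remark.} Prime values of polynomials are needed only to produce the element $\Pi$
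in Step~2. An unconditional construction of elements satisfying (i)--(iii) of
Proposition~\ref{poly} would make both corollaries unconditional. For quadratic spins,
the corresponding joint equidistribution is proved in \cite{KM} under a conjecture on
short character sums.

\end{document}
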